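\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{remark}\newtheorem{example}[theorem]{Example}}
\numberwithin{equation}{section}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\title{Limits of translates of plane curves via the generic matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The limits of the $\PGL(3)$-translates of a complex plane curve are
governed by a projective normal cone, whose components and
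multiplicities were determined by Aluffi and Faber. We give a short
proof of their theorem for all curves, including reducible and
nonreduced ones. The components are found by Gaussian elimination on
the generic matrix. The multiplicities attached to singular and
inflection points all follow from the degree formula for a valuation
in a cyclic field extension.
\end{abstract}

\maketitle

\section{Introduction}

A complex plane curve $\cC$ can be moved by linear transformations,
and it may degenerate when these approach a singular matrix. What can
it degenerate to, and how many times should each degeneration be
counted? Both questions concern the exceptional divisor $E$ obtained
by blowing up the $\Pbb^8$ of $3\times3$ matrices along the base
scheme of the map $M\mapsto\cC\circ M$.

Ghizzetti \cite{Gh} found the limit curves in the 1930s; we know his
work through the account in \cite{AF}. Aluffi and Faber determined $E$
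as a cycle in \cite{AF}, published in revised form as \cite{AF1,AF2}.
There are five types of components, each with an explicit
multiplicity. This theorem underlies their formula for the degree of
the orbit closure of any plane curve \cite{AFarb}. Later work treats
equivariant classes of orbits of plane curves \cite{LPT}, and orbits
in representations of $\GL(2)$ \cite{De}, but we know of no second
proof of the theorem.

Here we prove the whole of it: the components are listed in
Theorem~\ref{components} and the multiplicities in
Theorem~\ref{cycle}. Aluffi and Faber start from an arbitrary arc in
$\Pbb^8$, bring it to a normal form, and discard, case by case, the
arcs that miss the general points of $E$. We start from the valuation
attached to a component, and apply it to the generic matrix. This
saves work in three places.
\begin{itemize}
\item The valuation is invariant under permutations of the columns.
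Plain Gaussian elimination therefore gives a triangular form, together
with an inequality that permits Taylor expansion of the branches of
$\cC$ (Lemma~\ref{gauss}). Reading three Taylor coefficients then
replaces the case analysis.
\item A component has dimension $7$, and the normal form leaves just
seven parameters free. Their residues must be algebraically
independent, and this identifies the valuation. We need no equivalence
relation on arcs and no transversality argument.
\item Over a point of $\cC$, the normal form is defined after taking a
root of one matrix entry. Galois theory then gives a single formula
for the three local types (Proposition~\ref{count}). It replaces the
study of reparametrizations and `inessential subgroups' in
\cite{AF,AF2}.
\end{itemize}
The same method handles the nonlinear components of $\cC$, for which
\cite{AF,AF2} sketch an argument based on the blow-ups of
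\cite{AFsm}. Apart from the Newton--Puiseux theorem and Hensel's
lemma, we quote only two textbook formulas, \eqref{norm} and
\eqref{efg}.

Several ingredients are borrowed. From \cite{AF} we take the
statement, the shape of the matrices \eqref{beta}, the expansion
branch by branch, the passage to the normalization, and the argument
of Lemma~\ref{star}; the use of rank-two limits in that lemma goes
back to Ghizzetti. The stabilizers of Lemma~\ref{stab} were studied in
\cite{AFsmall}. We prove again everything we use from these sources.
Describing an invariant valuation by the generic translate of an arc
is the method of formal curves of Luna and Vust \cite{LV}; see also
\cite[\S24]{Ti}. Indexing valuations by conjugacy classes of truncated
Puiseux series is familiar from the valuations of the plane
\cite[Chapter~4]{FJ}.

\section{Preliminaries}

\subsection{}
Let $\cC$ be defined by a nonzero form $F\in\Cbb[x,y,z]$ of degree
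$d\ge1$. We identify curves with their equations, and set $x=1$
whenever convenient. The coefficients of $F\circ M$ define a subscheme
$\cS\subset\Pbb^8$, supported on the matrices $M$ with image in $\cC$.
The blow-up of $\Pbb^8$ along $\cS$ is the closure
$\Gamma\subset\Pbb^8\times\Pbb^N$ of the graph of $M\mapsto F\circ M$,
where $N=d(d+3)/2$. Its exceptional divisor $E$ is the
\emph{projective normal cone}, and has pure dimension~$7$. The group
$\PGL(3)$ acts on $\Gamma$ and $E$ by $(M,\cX)g=(Mg,\cX\circ g)$.

The limits of $\cC$ are the curves $\cX$ with $(M,\cX)\in\Gamma$ for
some singular $M$. If $M\notin\cS$, then $\cX=F\circ M$ is a union of
concurrent lines. All other limits come from $E$.

\subsection{}
Let $L=\Cbb(\Pbb^8)$, and let $\alpha\in\GL_3(L)$ be the generic
matrix, scaled so that $\alpha_{11}=1$. All valuations will be
discrete, of rank one, and trivial on $\Cbb$. Let $v$ be a valuation
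of a field $K\supset L$, with ring $\cO$ and residue field $k(v)$. A
bar denotes reduction, and a hat denotes completion.

If $P\ne0$ is a matrix or polynomial over $K$, or a power series over
$\cO$, then $v(P)$ is the least value of a coefficient. Dividing by
such a coefficient and reducing gives the \emph{initial form}
$\ini P$, defined up to a scalar. Initial forms of polynomials and of
power series are multiplicative.

The \emph{limit point} of $v$ is the $k(v)$-point
$(\ini\alpha,\ini(F\circ\alpha))$ of $\Gamma$. The closure of its
image is the \emph{center} of $v$, and depends only on $v|_L$. A local
equation of $E$ at the center has value
$v(E)=v(F\circ\alpha)-d\,v(\alpha)$. If $\alpha=\beta g$ and $g$ has
entries in $\cO$, then the limit point is
\begin{equation}\label{rule}
\bigl((\ini\beta)\,\bar g,\ \ini(F\circ\beta)\circ\bar g\bigr),
\end{equation}
provided that neither member is zero. The proviso always holds for
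$g\in\GL_3(\cO)$.

\subsection{}
A \emph{Rees valuation} is a surjective valuation $v:L^*\to\Zbb$ whose
center is a component of $E$. Equivalently, it is the order of
vanishing along a component of the inverse image of $E$ in the
normalization of $\Gamma$. By \cite[Example~1.2.3]{Fu}, the
multiplicity of a component $D$ in $E$ is
\begin{equation}\label{norm}
\sum_v v(E)\,[k(v):\Cbb(D)],
\end{equation}
summed over the Rees valuations with center $D$. We call the term
indexed by $v$ its \emph{contribution}. Our task is to list the Rees
valuations and their contributions.

\subsection{}
Let $\Delta_{jk}$ be the minor of $\alpha$ in rows $1,2$ and columns
$j,k$. Gaussian elimination defines $q,r,s,u,w\in L$ by
\[
\alpha=\alpha_0\,n,\qquad
\alpha_0=\begin{pmatrix}1&0&0\\ q&u&0\\ r&s&w\end{pmatrix},\qquad
n=\begin{pmatrix}1&\alpha_{12}&\alpha_{13}\\
0&1&\Delta_{13}/\Delta_{12}\\ 0&0&1\end{pmatrix}.
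\]
In particular $q=\alpha_{21}$ and $r=\alpha_{31}$. The following lemma
holds in every coordinate system.

\begin{lemma}\label{gauss}
Let $v$ be a Rees valuation. Then the three entries in a row of
$\alpha$ have the same value, $n\in\GL_3(\cO)$, and
\[
v(u)\ge v(q),\qquad v(s)\ge v(r),\qquad v(w)\ge v(r).
\]
\end{lemma}

\begin{proof}
The connected group $\PGL(3)$ acts on the normalization of $\Gamma$
and preserves each component over $E$. So $v$ is invariant, in
particular under permutations of columns. Each of the functions
$\alpha_{ij}/\alpha_{ik}$ and $\Delta_{13}/\Delta_{12}$ is sent to its
inverse by a transposition, and so has value $0$. This proves the
first two claims. The rows of $\alpha_0=\alpha n^{-1}$ then have the
same values $0,v(q),v(r)$ as those of $\alpha$, which gives the
inequalities.
\end{proof}

\begin{lemma}\label{star}
Let $v$ extend a Rees valuation, and let $\alpha=\beta g$ with
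$g\in\GL_3(\cO)$. If the last two columns of $\ini\beta$ vanish, then
$\ini(F\circ\beta)$ involves both $y$ and $z$.
\end{lemma}

\begin{proof}
Suppose one of the two variables is absent, and let $\beta'$ be
$\beta$ with the corresponding column replaced by zero. Then
$\ini\beta'=\ini\beta$ and $\ini(F\circ\beta')=\ini(F\circ\beta)$.
Hence the limit point of $v$ is a specialization of
$(\beta'g,F\circ\beta'g)$, and lies on the proper transform $R$ of the
hypersurface $\det=0$. But $R$ is irreducible of dimension $7$ and is
not contained in $E$, since a general line is not contained in $\cC$.
So $R$ contains no component of $E$, a contradiction.
\end{proof}

\section{The components of the normal cone}\label{set}

\subsection{}
For $p\in\Pbb^2$ let $\sigma_p$ be the matrix with first column $p$
and other columns zero. Its kernel is the line $x=0$. Put
$\sigma=\sigma_{(1:0:0)}$.

For each point $p\in\cC$ fix any coordinates with $p=(1:0:0)$. For
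each \emph{flag}, consisting of $p$ and a line through it, fix any
coordinates in which moreover the line is $z=0$. By Weierstrass
preparation and the Newton--Puiseux theorem,
\begin{equation}\label{branches}
F(1,y,z)=U(y,z)\prod_i\bigl(z-f_i(y)\bigr).
\end{equation}
Here the $f_i$ are Puiseux series of order $>1$, possibly zero or
repeated. They are the \emph{formal branches} tangent to $z=0$. The
series $U\in\Cbb[[y,z]]$ collects the remaining $m_0$ formal branches;
it has order $m_0$ and contains the monomial $y^{m_0}$. The
\emph{truncation} $f_{(C)}$ of a series $f$ is the sum of its terms of
exponent $<C$. The \emph{Newton polygon} bounds the convex hull of the
quadrants $(j,k)+\mathbb R_{\ge0}^2$, for $y^jz^k$ occurring in
$F(1,y,z)$.

\begin{theorem}[Aluffi--Faber]\label{components}
The components of $E$ are exactly the following varieties.
\begin{itemize}
\item \emph{Type I.} For a line $\omega=0$ in $\cC$, with
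$F=\omega^mQ$ and $\omega\nmid Q$: the closure of the set of pairs
$(M,\omega'^m\cdot(Q\circ M))$, where $M$ has this line as its image
and $\omega'$ is any nonzero linear form.
\item \emph{Type II.} For a nonlinear component $\cC'$ of multiplicity
$m$: the closure of the union of the orbits of
$(\sigma_p,\,x^{d-2m}(xz-y^2)^m)$, $p\in\cC'$.
\end{itemize}
The others are the orbit closures of the points $(\sigma,\cX)$, for
the following $\cX$.
\begin{itemize}
\item \emph{Type III.} For a point of multiplicity $m$ whose tangent
cone $F_m(y,z)$ has at least three distinct lines:
$\cX=x^{d-m}F_m(y,z)$.
\item \emph{Type IV.} For a flag and a side of the Newton polygon of
slope $-b/c$, with $0<b<c$ coprime: the sum
\[
\cX=x^{e_0}y^{e_1}z^{e_2}\prod_{j=1}^S(y^c+\rho_jx^{c-b}z^b),
\qquad\rho_j\ne0,
\]
of the terms of $F$ on that side (up to a scalar), unless $\cX$ is
supported on one conic and possibly the line $x=0$.
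\item \emph{Type V.} For a flag, a rational number $C$, and a nonzero
truncation $\phi=\gamma y^\lambda+(\text{higher terms})$ at $C$ of one
of the $f_i$:
\[
\cX=x^{d-2S}\prod_{i=1}^S
\Bigl(xz-\tfrac{\lambda(\lambda-1)}2\gamma\,y^2-\gamma^{(i)}x^2\Bigr).
\]
Here $\gamma^{(1)},\dots,\gamma^{(S)}$ are the coefficients of $y^C$
in the branches with truncation $\phi$, and it is required that they
are not all equal.
\end{itemize}
\end{theorem}

A variety may occur more than once in this list. Types IV and V
require a line of the tangent cone. At a nonsingular point of the
support of $\cC$ only type IV can occur, and only if the point is an
inflection point. In type V the number $C$, called a
\emph{characteristic} in \cite{AF}, is the order of the difference of
two branches. So the list is finite. The conics of type V are written
in \cite{AF} with an additional term in $xy$, the same for all $i$.
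Adding a multiple of $y$ to $z$ removes that term and fixes $\sigma$,
so the orbit is the same.

\subsection{}
We first compute the stabilizer $H\subset\PGL(3)$ of a point
$(\sigma_p,\cX)$. It consists of the affine substitutions in $y,z$
that preserve $X=\cX(1,y,z)$ up to a scalar. Such a substitution
permutes the irreducible factors of $X$, up to scalars. Tuples below
are unordered and counted with multiplicity.

\begin{lemma}\label{stab}
\begin{enumerate}
\item[(a)] If $X$ is a binary form with at most two distinct factors,
for instance a monomial, then $\dim H\ge2$. With three or more, $H$ is
the inverse image in $\GL(2)$ of the finite subgroup of $\PGL(2)$
preserving the tuple $X=0$.
\item[(b)] If $X=\prod_{i=1}^S(z-\kappa y^2-\gamma^{(i)})$ with
$\kappa\ne0$ and $S\ge1$, then $H$ consists of the substitutions
\[
y\mapsto\mu y+\epsilon,\qquad
z-\kappa y^2\mapsto\mu^2(z-\kappa y^2)+\epsilon'\qquad(\mu\ne0)
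\]
such that $\tau\mapsto\mu^2\tau+\epsilon'$ preserves the tuple of the
$\gamma^{(i)}$. So $\dim H=2$ if these are all equal, and $\dim H=1$
otherwise.
\item[(c)] If $\cX$ is of type IV, then $H$ consists of the
substitutions $(y,z)\mapsto(\mu y,\mu'z)$ such that multiplication by
$\mu'^b/\mu^c$ preserves the tuple of the $\rho_j$.
\end{enumerate}
In particular $\dim H=1$ in types III, IV and V.
\end{lemma}

\begin{proof}
(a) Two lines are preserved by a two-dimensional torus. A substitution
preserving three or more concurrent lines fixes their common point, so
is linear.

(b) An element of $H$ sends $z-\kappa y^2$ to an affine function of
itself. Comparing quadratic terms gives the stated form. Conversely,
these substitutions are affine in $y,z$ and lie in $H$.

(c) Let $y',z'$ be the images of $y,z$ under an element of $H$. For
every $\rho$ in the tuple there is a $\rho'$ in it with
\[
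y'^c+\rho z'^b=\mu^c(y^c+\rho'z^b),\qquad y'=\mu y+\epsilon;
\]
the form of $y'$ comes from the terms of degree $c$. By this identity,
$\epsilon=0$ if and only if $z'$ is a multiple of $z$. It suffices to
prove either statement. If $b\ge2$, the coefficient of $z^{b-1}$ gives
the second. If $b=1$ and $c\ge3$, the coefficient of $y^{c-1}$ gives
the first. If $c=2$, then $X$ has at least two distinct factors. If
two of them are conics, then $\epsilon^2+\rho z'(0,0)=0$ for two
values of $\rho$, so $\epsilon=0$. If $y$ is a factor, so is $y'$, and
$\epsilon=0$. If $z$ is the only linear factor, then $z'$ is a
multiple of $z$.
\end{proof}

\subsection{}
Matrices of rank two are handled directly.

\begin{prop}\label{one}
The components of $E$ whose general point lies over a matrix of rank
two are those of type I. The one given by a line of multiplicity $m$
has multiplicity $m$.
\end{prop}

\begin{proof}
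A matrix of rank two in $\cS$ has as its image a line of $\cC$, say
$z=0$. Write $F=z^mQ$ with $z\nmid Q$. For all nearby $M$ we have
$Q\circ M\ne0$. Multiplication by $Q\circ M$, from forms of degree $m$
to forms of degree $d$, is therefore a locally split injection of
vector bundles. So the coefficients of $F\circ M$ generate locally the
same ideal as those of $(M_{31}x+M_{32}y+M_{33}z)^m$, namely
$(M_{31},M_{32},M_{33})^m$. Thus $\Gamma$ is locally the blow-up of a
linear $\Pbb^5$, and $E$ is $m$ times its exceptional divisor. A point
of that divisor is a matrix $M$ together with a limit $\omega'$ of
$z\circ M$, and it maps to $\omega'^m\cdot(Q\circ M)$.
\end{proof}

For every remaining Rees valuation $v$, the matrix $\ini\alpha$ has
rank one. Its image is either a closed point of $\cC$ or the generic
point of a component, and we say that $v$ \emph{lies over} that point.
Suppose the point is not on $x=0$. Then Lemma~\ref{gauss} gives
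$v(\alpha)=0$, and since $\bar\alpha_0$ has rank one,
\[
\bar u=\bar s=\bar w=0,\qquad
\ini\alpha_0=\sigma_p,\qquad p=(1:\bar q:\bar r).
\]
In particular Lemma~\ref{star} applies to $\alpha=\alpha_0n$.

\subsection{}
We next treat generic points. The argument is a model for the one at
closed points.

\begin{prop}\label{two}
Let $\cC'$ be a component of $\cC$ of multiplicity $m$. If $\cC'$ is a
line, no Rees valuation lies over its generic point. Otherwise exactly
one does. Its center is the variety $D$ of type II, and its
contribution is $2m$.
\end{prop}

\begin{proof}
Choose coordinates with $(0:0:1)\notin\cC$. Write the function field
of $\cC'$ as a finite extension $k_0=\Cbb(q,\psi_0)$ of $\Cbb(q)$,
with generic point $(1:q:\psi_0)$. In $k_0[[y,z]]$ we have
\begin{equation}\label{generic}
F(1,q+y,\psi_0+z)=\text{unit}\cdot(z-\psi_1y-\psi_2y^2-\cdots)^m,
\qquad\psi_j=\frac1{j!}\frac{d^j\psi_0}{dq^j}.
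\end{equation}
If $\cC'$ is a line, then $\psi_j=0$ for $j\ge2$; otherwise
$\psi_2\ne0$. Since $L$ is purely transcendental over $\Cbb(q)$, the
ring $K=L\otimes_{\Cbb(q)}k_0$ is a field.

\emph{Existence.} Suppose $\psi_2\ne0$, and put
\[
\beta=\begin{pmatrix}1&0&0\\ q&u&0\\ \psi_0&\psi_1u&\psi_2u^2
\end{pmatrix},\qquad g=\beta^{-1}\alpha.
\]
The first two rows of $g$ are those of $n$. So $g$ is a $K$-point of
the six-dimensional variety
$T'=\{g_{11}=g_{22}=1,\ g_{21}=0\}\subset\GL(3)$. As $K=k_0(g)(u)$ has
transcendence degree $8$, it is the field $\Cbb(\cC'\times T')(u)$.
Let $v_\beta$ be its $u$-adic valuation. By \eqref{generic},
$v_\beta(E)=2m$, and the limit point is the image of the generic point
under
\[
\cC'\times T'\to D,\qquad
(p,g)\mapsto\bigl(\sigma_p,\,x^{d-2m}(xz-y^2)^m\bigr)g.
\]
By Lemma~\ref{stab}(b), the irreducible variety $D$ has dimension at
most $1+6$. The map is injective: the element $(\mu,\epsilon)$ of $H$
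replaces the second row $g_2$ of $g$ by $\mu g_2+\epsilon g_1$, and so
keeps $g$ in $T'$ only if it is the identity. Hence the map is
birational, and $k(v_\beta)=\Cbb(D)$. Since $u\in L$, the restriction
$v_\beta|_L$ is a Rees valuation with center $D$ and contribution
$2m$.

\emph{Uniqueness.} Now let $\cC'$ be any component, and let $v$ lie
over its generic point. Then $\bar q$ is transcendental, so
$\Cbb(q)\subset\cO$. Hensel's lemma embeds $K$ in $\hat L$ so that
$k_0\subset\hat\cO$ and $\bar\psi_0=\bar r$. By \eqref{generic},
$\ini(F\circ\alpha_0)$ is the $m$-th power of the initial form of
\[
(r-\psi_0)+(s-\psi_1u)y+wz-\psi_2u^2y^2-\cdots.
\]
It involves $z$ by Lemma~\ref{star}, so $w$ divides $r-\psi_0$ and
$s-\psi_1u$. Column operations over $\hat\cO$ therefore turn the last
row of $\alpha_0$ into $(\psi_0,\psi_1u,w)$. By Lemma~\ref{star}
again, the initial form of $wz-\psi_2u^2y^2-\cdots$ involves $y$ and
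$z$. Thus $\psi_2\ne0$ and $v(w)=2v(u)$, whence
$g\in\GL_3(\hat\cO)$.

By \eqref{rule}, the limit point is defined over $k_0(\bar g)$. The
center has dimension $7$, so the six free entries of $\bar g$ are
algebraically independent over $k_0$. Hence $v$ is trivial on
$k_0(g)$. Since $v(u)>0$, we get $v=v_\beta|_L$.
\end{proof}

\subsection{}\label{standard}
Now let $p=(1:0:0)$ be a closed point of $\cC$. Take rational numbers
$B,C\ge1$ and a finite Puiseux series $\phi$, possibly zero, with
exponents strictly between $1$ and $C$. Put
\begin{equation}\label{beta}
\beta=\begin{pmatrix}1&0&0\\ q&q^B&0\\
\phi(q)&\phi'(q)q^B&q^C\end{pmatrix},\qquad g=\beta^{-1}\alpha.
\end{equation}
These matrices are defined over $K=L(t)$, where $t^a=q$ and $a$ is a
common denominator of $B$, $C$, and the exponents in $\phi$ and in the
$f_i$. The entries of $\beta$ lie in $\Cbb[t]$, and
$\beta|_{t=0}=\sigma$. Define a number $W$ and a nonzero complex form
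$\cX_\beta$ by
\[
F\circ\beta=q^W\bigl(\cX_\beta+\text{a multiple of }t\bigr).
\]

The first columns of $\alpha$ and $\beta$ both begin with $1,q$. So
$g$ is a $K$-point of the seven-dimensional variety
\[
T=\{g_{11}=1,\ g_{21}=0\}\subset\GL(3).
\]
As $K=\Cbb(g)(t)$ has transcendence degree $8$, it is the field
$\Cbb(T)(t)$. Let $v_\beta$ be its $t$-adic valuation. Its limit point
is $(\sigma,\cX_\beta)g$, and
\begin{equation}\label{vbeta}
k(v_\beta)=\Cbb(T),\qquad v_\beta(E)=aW.
\end{equation}
Replacing $a$ by a multiple only rescales $v_\beta|_L$.

Write $\lambda=\ord\phi$, which is $\infty$ if $\phi=0$. If
$\phi\ne0$, let $\gamma$ be its leading coefficient. Let $J$ be the
matrix of $(x,y,z)\mapsto(x,x+y,z)$.

\begin{lemma}\label{limits}
\begin{enumerate}
\item[(a)] Let $\phi=0$ and $B=1$. Then $W$ is the minimum of $j+Ck$
over the terms $x^iy^jz^k$ of $F$, and $\cX_\beta=\cX_C\circ J$, where
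$\cX_C$ is the sum of the terms attaining the minimum.
\item[(b)] Let $B>1$ and $1<C\le\lambda+2(B-1)$. Then
\begin{equation}\label{W}
W=m_0+\sum_i\min\{C,\ \ord(f_i-\phi)\}.
\end{equation}
Up to a scalar, $\cX_\beta(1,y,z)=\prod(z-\kappa y^2-\gamma^{(i)})$,
where the product is over the $f_i$ with truncation $\phi$ at $C$, and
$\gamma^{(i)}$ is the coefficient of $y^C$ in $f_i$. Here
$\kappa=\frac{\lambda(\lambda-1)}2\gamma$ if $C=\lambda+2(B-1)$, and
$\kappa=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\beta=\diag(1,q,q^C)J$. For (b), substitute
\[
y\mapsto q(1+q^{B-1}y),\qquad z\mapsto\phi(q)+\phi'(q)q^By+q^Cz
\]
in \eqref{branches}, and take the lowest term in $q$ of each factor.
The image of $z$ has order $>1$, so $U$ gives a nonzero constant times
$q^{m_0}$. Write $z-f_i=(z-\phi)-(f_i-\phi)$. By Taylor's formula,
$z-\phi$ gives $q^C(z-\kappa y^2)$. Since $B>1$, the series $f_i-\phi$
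gives its own leading term evaluated at $q$. Comparing these two terms
proves the claim.
\end{proof}

\subsection{}
Let $v$ lie over the closed point $p$, and let $\omega$ range over the
nonzero linear forms vanishing at $p$. Together with $0$, those for
which $v(\omega\circ\alpha)$ exceeds its minimum form a proper
subspace. So there is at most one such line $\omega=0$. If it exists,
we call it the \emph{axis} of $v$.

\begin{prop}\label{normal}
Let $v$ be a Rees valuation over $p$. Use the coordinates fixed for
$p$ and the axis, or for $p$ alone if there is no axis. Then $v$ is
proportional to $v_\beta|_L$, where:
\begin{enumerate}
\item[(i)] if there is no axis, $\phi=0$ and $B=C=1$;
\item[(ii)] if there is an axis, $C>1$, and either $\phi=0$ and $B=1$,
or $\phi$ is a nonzero truncation at $C$ of some $f_i$ and
$B=1+(C-\lambda)/2$.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to find such a $\beta$ for which, after extending $v$ to
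$K$, the matrix $g$ has entries in $\cO$ and \eqref{rule} applies.
Indeed, the limit point $(\sigma\bar g,\cX_\beta\circ\bar g)$ is then
defined over $\Cbb(\bar g)$. The center has dimension $7$, so the
seven free entries of $\bar g$ are algebraically independent. Hence
$v$ is trivial on $\Cbb(g)$. Since $v(t)>0$, it is proportional to
$v_\beta$.

(i) Here $v(\omega\circ\alpha)=v(q)$ for every nonzero linear form
$\omega(y,z)$. So $Jg=\diag(1,q,q)^{-1}\alpha$ has entries in $\cO$,
and no linear factor of $\cX_1=x^{d-m}F_m$ becomes zero when composed
with $J\bar g$. Also $\sigma\bar g\ne0$. Thus \eqref{rule} applies.

(ii) Rescale $v$ so that $v(q)=1$, and set $B=v(u)$ and $C=v(w)$. The
axis is $z=0$, so Lemma~\ref{gauss} gives
\[
B\ge1,\qquad v(r)>1,\qquad v(s)>1,\qquad C>1.
\]
Choose a common denominator $a$ of $B$, $C$ and the exponents in the
$f_i$, and extend $v$ to $K$. Because $B\ge1$, the binomial series
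$t(1+(u/q)y)^{1/a}$ lies in $t\hat\cO[[y]]$. We may therefore compute
$F\circ\alpha_0$ from \eqref{branches}, by substituting this series
for $y^{1/a}$ and $r+sy+wz$ for $z$. The factor $U$ acquires the
initial form $(1+\overline{(u/q)}\,y)^{m_0}$, which is free of $z$. A
factor $z-f(y)$ becomes
\[
\bigl(r-f(q)\bigr)+\bigl(s-f'(q)u\bigr)y+wz
-\tfrac12f''(q)u^2y^2-\cdots.
\]
By Lemma~\ref{star}, for some branch $f=f_i$ the initial form of this
series involves $z$. For this branch,
\[
v\bigl(r-f(q)\bigr)\ge C,\qquad v\bigl(s-f'(q)u\bigr)\ge C,\qquad
v\bigl(f''(q)u^2\bigr)\ge C.
\]

Let $\phi=f_{(C)}$. As $B\ge1$, the first two inequalities remain true
with $\phi$ in place of $f$. Hence
\[
\beta^{-1}\alpha_0=\begin{pmatrix}1&0&0\\ 0&u/q^B&0\\
(r-\phi(q))/q^C&(s-\phi'(q)u)/q^C&w/q^C\end{pmatrix}\in\GL_3(\cO),
\]
and so $g\in\GL_3(\cO)$. Since $\ord f>1$, the third inequality says
that $C\le\ord f+2(B-1)$. Therefore $C\le\lambda+2(B-1)$. If $B=1$,
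this forces $\phi=0$. If $B>1$, then Lemma~\ref{limits}(b) applies,
and $\kappa\ne0$ because $\cX_\beta$ involves $y$ by Lemma~\ref{star}.
So $\phi\ne0$ and $C=\lambda+2(B-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{components}]
By Propositions~\ref{one}, \ref{two} and~\ref{normal}, the varieties
of types I and II are components, and every other component lies in
the orbit closure of a point $(\sigma,\cX_\beta)$ with $\beta$ as in
Proposition~\ref{normal}. Any such point is the limit of
$(\beta,F\circ\beta)$ as $t\to0$, so it belongs to $E$. Its orbit
closure is therefore a component exactly when its stabilizer has
dimension $1$.

Now apply Lemmas~\ref{limits} and~\ref{stab}, noting that
$\sigma J=\sigma$. For $C=1$ the condition gives type III. For $C>1$
and $\phi=0$, it says that $\cX_C(1,y,z)$ is neither a monomial nor a
power of one conic; this is type IV, with $C=c/b$. For $\phi\ne0$ it
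gives type V.
\end{proof}

\section{The multiplicities of the components}

\subsection{}
The $a$-th roots of unity $\theta$ act on $\Cbb[[y^{1/a}]]$ by
$y^{1/a}\mapsto\theta y^{1/a}$, and they permute the branches $f_i$.
Following \cite{AF}, two data $(C,\phi)$ of type V for the same flag
are \emph{siblings} if they have the same $C$ and their truncations
are conjugate under this action. This does not depend on the common
denominator $a$.

\begin{theorem}[Aluffi--Faber]\label{cycle}
The cycle $[E]$ is the sum of the varieties of
Theorem~\ref{components}, taken once for each choice of the data
listed there, except that siblings are counted only once. The
coefficients are as follows.
\begin{itemize}
\item \emph{Type I:} $m$.
\item \emph{Type II:} $2m$.
\item \emph{Type III:} $mA$, where $A$ is the number of elements of
$\PGL(2)$ preserving the tuple $F_m=0$.
\item \emph{Type IV:} $A\,(j_1k_0-j_0k_1)/S$, where $(j_0,k_0)$ and
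$(j_1,k_1)$ are the ends of the side, $j_0<j_1$, and $A$ is the number
of maps $\tau\mapsto\mu\tau$ preserving the tuple of the $\rho_j$.
\item \emph{Type V:} $\ell WA$, where $\ell$ is the least common
denominator of the exponents in $\phi$, the number $W$ is given by
\eqref{W}, and $A$ is twice the number of maps
$\tau\mapsto\mu\tau+\epsilon$ preserving the tuple of the
$\gamma^{(i)}$.
\end{itemize}
\end{theorem}

Types I and II were settled in Propositions~\ref{one} and~\ref{two}.
We treat the other three together. A datum of one of these types
determines a component $D$ and a matrix $\beta$ as in
Proposition~\ref{normal}. In types III and IV, where $\phi=0$, we put
$\ell=1$.

\subsection{}
We first compare $\Cbb(D)$ with $k(v_\beta)=\Cbb(T)$.

\begin{lemma}\label{degree}
The map $T\to D$, $g\mapsto(\sigma,\cX_\beta)g$, is dominant. Its
degree $\delta$ equals $A$, $bA$, $A$ in types III, IV, V
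respectively.
\end{lemma}

\begin{proof}
View $T$ as the set of elements of $\PGL(3)$ taking $(1:0:0)$ into the
line $y=0$ of the affine plane $x=1$. Then $JT$ is the corresponding
set for the line $y=1$. Let $H$ be the stabilizer of $(\sigma,\cX)$,
and let $g\in\PGL(3)$ be general. The fiber over $(\sigma,\cX)g$ is
identified with $Hg\cap JT$ in types III and IV, and with $Hg\cap T$
in type V. So we must count the elements of $H$ that move a general
point of the plane into the line $y=1$, respectively $y=0$.

We use Lemma~\ref{stab}. In type III, each of the $A$ elements of
$\PGL(2)$ has exactly one such lift. In type IV, the condition
determines $\mu$ and leaves $bA$ choices of $\mu'$. In type V, there
are $A$ choices of $(\mu,\epsilon')$, and the condition then
determines $\epsilon$.
\end{proof}

\subsection{}
It remains to descend from $K$ to $L$. Recall the following
\cite[Chapter~I, \S7]{Se}. If $K/L$ is a finite Galois extension, the
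extensions to $K$ of a discrete valuation of $L$ form one Galois
orbit. They share a ramification index $\mathsf e$ and a residue
degree $\mathsf f$, and
\begin{equation}\label{efg}
[K:L]=\mathsf e\,\mathsf f\cdot(\text{number of extensions}).
\end{equation}

\begin{prop}\label{count}
The Rees valuations over closed points correspond bijectively to the
data of types III, IV and V, with siblings identified. The
contribution of each is $\ell W\delta$.
\end{prop}

\begin{proof}
By Lemma~\ref{degree}, $v_\beta$ has center $D$. So
$v_\beta|_L=\mathsf e\,v$ for a Rees valuation $v$. We saw in
\S\ref{set} that every Rees valuation over a closed point arises in
this way. Since
$v_\beta(\omega\circ\alpha)=v_\beta(\omega\circ\beta)$, the valuation
$v$ has no axis in type III, and has axis $z=0$ in types IV and V. So
$v$ determines the point, and the flag if there is one. Fix these, and
use one denominator $a$ for the finitely many data belonging to them.

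Distinct data $(C,\phi)$ give distinct valuations of $K$. Indeed,
$\alpha=\beta g$ gives $r=\phi(q)+q^Cg_{31}$, so
\[
v_\beta\bigl(r-\chi(q)\bigr)=a\min\{C,\ \ord(\phi-\chi)\}
\qquad\text{for all }\chi\in\Cbb[y^{1/a}],
\]
and these numbers determine $C$ and $\phi$.

Since $q$ is one of eight independent generators of $L$, the extension
$K/L$ is cyclic of degree $a$, with automorphisms
$t\mapsto\theta t$. Such an automorphism fixes $\alpha$. It takes
$\beta$ to $\beta'\diag(1,\theta^{aB},\theta^{aC})$, where $\beta'$ is
the matrix of the conjugate truncation. So it takes the field
$\Cbb(\beta^{-1}\alpha)$ to $\Cbb(\beta'^{-1}\alpha)$, and $v_\beta$
to $v_{\beta'}$. Thus the valuations of $K$ above $v$ are exactly
those given by the conjugates of $\phi$. This proves the first
assertion.

There are $\ell$ such conjugates, because $\theta$ fixes $\phi$ if and
only if $\theta^{a/\ell}=1$. By \eqref{efg},
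$\mathsf e\,\mathsf f=a/\ell$. By \eqref{vbeta} and
Lemma~\ref{degree},
\[
v(E)\,[k(v):\Cbb(D)]=\frac{aW}{\mathsf e}\cdot\frac{\delta}{\mathsf f}
=\ell W\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cycle}]
By \eqref{norm}, we need only evaluate $\ell W\delta$, using
Lemmas~\ref{limits} and~\ref{degree}. In type III, $W=m$, and we get
$mA$. In type IV, $W=j_0+ck_0/b$, and we get $(bj_0+ck_0)A$. This is
the stated number, since $(j_1,k_1)=(j_0+Sc,\,k_0-Sb)$. In type V we
get $\ell WA$.
\end{proof}

\section{Examples}

We apply Proposition~\ref{count} at $p=(1:0:0)$ to two curves
considered by Aluffi and Faber. In both, the tangent cone is supported
on $z=0$, and the results agree with theirs.

\begin{example}[cf.~\cite{AF2}]
The quartic $(y^2-xz)^2=y^3z$ has the branches
$z=y^2\pm y^{5/2}+\cdots$. The only side of the Newton polygon gives a
double conic, and hence no component. The datum $C=5/2$, $\phi=y^2$
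has $\ell=1$, $W=5$ and $\delta=4$. So there is a single component
over $p$, of type V and multiplicity $20$.
\end{example}

\begin{example}[cf.~\cite{AF}]
The curve $x^3z^4-2x^2y^3z^2+xy^6-4xy^5z-y^7=0$ has the branches
$z=\theta^2y^{3/2}+\theta^3y^{7/4}$, with $\theta^4=1$. The datum
$C=3/2$, $\phi=0$ gives $\cX=x(y^3-xz^2)^2$, with $W=6$ and
$\delta=2$. This is a component of type IV and multiplicity $12$.

For $C=7/4$ there are two truncations $\pm y^{3/2}$, with $B=9/8$.
They give two valuations of $L(q^{1/8})$, lying above a single Rees
valuation. Here $\ell=2$, $W=13/2$ and $\delta=4$, so the component of
type V has multiplicity $52$.
\end{example}

\end{document}
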